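\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,esint}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\sW}{\mathscr{W}}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title[Singular equations in non-divergence form]{Weighted mixed-norm estimates for singular equations in non-divergence form: a short proof by a Liouville theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Dong and Phan on the Dirichlet problem for non-divergence form parabolic and elliptic equations with a singular drift in a half space. The full range of exponents, Muckenhoupt weights, and partially VMO coefficients is covered. One compactness argument reduces the sharp function estimate to a Liouville theorem, which follows from two energy inequalities. No previous result on singular or degenerate equations is used. The argument also removes the oscillation condition in the normal variable that was imposed on the last row of the coefficient matrix.
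\end{abstract}

\maketitle

\section{Introduction}

Let $\bR^d_+=\bR^{d-1}\times(0,\infty)$ and $\Omega_T=(-\infty,T)\times\bR^d_+$, where $T\in(-\infty,\infty]$. Points of $\Omega_T$ are written as $z=(t,x)=(t,x',y)$, so that $y=x_d$ is the distance to the boundary. The model case of the results considered here is the following.

\begin{theorem}[Dong and Phan \cite{DP23}]\label{thm0}
Let $\alpha<1$, $p\in(1,\infty)$, $\gamma\in(\alpha p-1,2p-1)$, and $\lambda>0$. For every $f\in L_p(\Omega_T,y^\gamma dz)$, the problem
\[
u_t-\Delta u-\frac{\alpha}{y}D_du+\lambda u=f\quad\text{in }\Omega_T,\qquad u=0\quad\text{on }\{y=0\}
\]
has exactly one strong solution for which
\[
u_t,\quad DD_{x'}u,\quad D_d^2u+\frac\alpha yD_du,\quad \frac{D_{x'}u}{y},\quad \sqrt\lambda Du,\quad \lambda u,\quad \frac{\sqrt\lambda u}{y}
\]
belong to $L_p(\Omega_T,y^\gamma dz)$. Their norms are at most $N(d,\alpha,p,\gamma)$ times the norm of $f$. The analogous statement holds for the elliptic equation in $\bR^d_+$.
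\end{theorem}

The main theorem of \cite{DP23} concerns the more general problem
\begin{equation}\label{main-eqn}
\cL u:=a_0u_t-a_{ij}D_{ij}u-\frac{\alpha}{y}a_{dj}D_ju+\lambda cu=f\ \text{ in }\Omega_T,\qquad u=0\ \text{ on }\{y=0\},
\end{equation}
in mixed-norm spaces with Muckenhoupt weights. The coefficients are measurable and satisfy, for some $\nu\in(0,1)$ and all $\xi\in\bR^d$,
\begin{equation}\label{ellipticity}
\nu|\xi|^2\le a_{ij}\xi_i\xi_j,\qquad |a_{ij}|\le\nu^{-1},\qquad \nu\le a_0,\,c\le\nu^{-1}.
\end{equation}
They also satisfy a partially VMO condition of the kind introduced by Kim and Krylov \cite{KK07}. Our purpose is to give a simpler proof of that theorem and of its elliptic version. These are Theorems \ref{para} and \ref{elli} below.

We first recall the related work. Dong and Phan treated the Neumann problem in \cite{DP-RMI,DP-IUMJ} and the Dirichlet problem in divergence form in \cite{DP21}. For constant coefficients and power weights, Metafune, Negro, and Spina \cite{MNS22} obtained maximal regularity by functional analytic methods. Negro \cite{Negro} included mixed derivatives and oblique drifts in that setting.

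The proof in \cite{DP23} starts from the weighted $L_p$ theory of \cite{DP21}, which gives solvability for coefficients depending only on $y$ and for large $\gamma$. Boundary Lipschitz and H\"older estimates are then derived for homogeneous equations. A first mean oscillation argument enlarges the range of $\gamma$, and a second one handles variable coefficients. Each is followed by a decay iteration to obtain existence.

In the proof given here, no singular equation is solved until the a priori estimate is complete. There are three steps.
\begin{enumerate}
\item The substitution $u=y^{1-\alpha}v$ turns \eqref{main-eqn} into a problem for the quantities $yv_t$, $yD^2v$, and $Dv$, with the single underlying measure $y^{1-\alpha}dz$.
\item For coefficients depending only on $y$, we prove a Liouville theorem for solutions in which these quantities have bounded averages.
\item If the desired pointwise bound for the sharp function failed, a blow-up would contradict the Liouville theorem. This one argument covers boundary and interior cylinders and includes the freezing of the coefficients.
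\end{enumerate}
Existence then follows from explicit Gaussian solutions and the method of continuity. Apart from textbook facts, we quote only the weighted maximal and sharp function theorems and the unweighted estimate for \emph{uniformly} parabolic equations with coefficients depending on $y$. Both are also used in \cite{DP23}. The price of compactness is that the constants are not effective, although they depend on the same parameters as in \cite{DP23}.

Most of the devices have a history. Division by $y^{1-\alpha}$ is used in \cite{MNS22,STV}. In \cite{Negro} it converts the Dirichlet problem into an oblique one, and for constant coefficients and power weights it yields a description of the solution space like that in Lemma \ref{spaces}. Proving estimates by blow-up and a Liouville theorem goes back to Simon \cite{Simon}; for Schauder estimates with the weight $y^\alpha$, see \cite{STV,AFV}. Compactness arguments in $L_p$ theory appear in \cite{Caf,BW}, and with weakly convergent coefficients in \cite{AL}. The sharp function method and the localization in time are Krylov's \cite{Krylov}, the extra variable used to treat $\lambda$ is Agmon's \cite{Agmon}, and Lemma \ref{spaces} uses a pointwise Hardy inequality as in \cite{Haj}. Our contribution is Proposition \ref{liouville} and its use in Lemma \ref{sharp}, which together replace the regularity and solvability theory for the singular model equation.

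Section \ref{sec2} contains the definitions and the main results. In Section \ref{sec3} we state the quoted results and make the substitution. Section \ref{sec4} deals with coefficients depending only on $y$, and Section \ref{sec5} completes the proofs.

\section{Function spaces, notation, and main results}\label{sec2}

\subsection{Function spaces}
Fix $\alpha<1$, $\gamma_0\in(-1,1-\alpha]$, and $p,q\in(1,\infty)$. Let $\mu_0$ denote both $y^{\gamma_0}dx$ and $y^{\gamma_0}dz$. A weight $\omega_1$ belongs to $A_p(\bR^d_+,\mu_0)$ if
\[
[\omega_1]_{A_p(\mu_0)}=\sup_B\Big(\fint_B\omega_1\,d\mu_0\Big)\Big(\fint_B\omega_1^{-1/(p-1)}d\mu_0\Big)^{p-1}<\infty,
\]
where $B$ runs over the sets $B_\rho^+(x)=B_\rho(x)\cap\bR^d_+$ with $x\in\overline{\bR^d_+}$. For such a weight and for $\omega_0\in A_q(\bR)$, let $\bL$ be the space with norm
\[
\|g\|=\Big(\int_{-\infty}^T\Big(\int_{\bR^d_+}|g|^p\omega_1\,d\mu_0\Big)^{q/p}\omega_0\,dt\Big)^{1/q}.
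\]
Let $\sW$ consist of the functions $u\in W^{1,2}_{1,\mathrm{loc}}(\Omega_T)$ for which
\begin{align*}
[u]_\lambda:={}&\|y^\alpha u_t\|+\|y^\alpha DD_{x'}u\|+\|D_d(y^\alpha D_du)\|+\|y^{\alpha-1}D_{x'}u\|\\
&+\sqrt\lambda\|y^\alpha Du\|+\lambda\|y^\alpha u\|+\sqrt\lambda\|y^{\alpha-1}u\|
\end{align*}
is finite for one, and hence every, $\lambda>0$. This is the space $\hat\sW^{1,2}_{q,p}$ of \cite{DP23}, with weight $y^{p\alpha+\gamma_0}\omega_0\omega_1$. The definition there also asks that $u(t,\cdot)$ be approximable, in the first-order norm, by smooth functions vanishing near the boundary. This is automatic by cutting off and mollifying, because $y^{\alpha-1}u\in\bL$.

By Lemma \ref{spaces}, each $u\in\sW$ has a limit $u(t,x',0+)$ for a.e.\ $(t,x')$. We call $u\in\sW$ a \emph{strong solution} of \eqref{main-eqn} if $\cL u=f$ a.e.\ and this limit vanishes a.e. For elliptic equations we use the same definitions and notation with $t$, $u_t$, $q$, and $\omega_0$ omitted.

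\subsection{Notation and main results}
For $z_0=(t_0,x_0',h)\in\overline{\Omega_T}$ and $\rho>0$, the \emph{box} of size $\rho$ is
\[
Q_\rho(z_0)=Q'_\rho(t_0,x_0')\times\big((h-\rho)_+,h+\rho\big),
\]
where $Q'_\rho(t_0,x_0')=(t_0-\rho^2,t_0)\times(x_0'+(-\rho,\rho)^{d-1})$. We abbreviate $Q'_\rho=Q'_\rho(0,0)$. The variables $(t,x')$ are called \emph{tangential}. For $Q=Q_\rho(z_0)$, let $[k]_Q(y)$ be the average of $k(\cdot,y)$ over $Q'_\rho(t_0,x_0')$, and set
\[
\osc_Qk=\fint_Q\big|k-[k]_Q(y)\big|\,d\mu_0 .
\]
Our hypothesis on the coefficients is
\begin{equation}\label{VMO}
\osc_Q\frac{a_0}{a_{dd}},\quad \osc_Q\frac{c}{a_{dd}},\quad \osc_Q\frac{a_{ij}}{a_{dd}}\ \le\ \delta\qquad\text{for all boxes of size }\rho<\rho_0 .
\end{equation}

\begin{theorem}\label{para}
Let $\nu\in(0,1)$, $T\in(-\infty,\infty]$, $p,q,K\in(1,\infty)$, $\alpha<1$, $\gamma_0\in(-1,1-\alpha]$, and $\rho_0>0$. There are positive constants $\delta$, $\lambda_0$, and $N$, depending only on $d,\nu,p,q,\alpha,\gamma_0,K$, with the following property. Assume \eqref{ellipticity}, \eqref{VMO}, and $[\omega_0]_{A_q},[\omega_1]_{A_p(\mu_0)}\le K$. If $\lambda\ge\lambda_0\rho_0^{-2}$ and $y^\alpha f\in\bL$, then \eqref{main-eqn} has a unique strong solution $u\in\sW$, and
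\[
[u]_\lambda\le N\|y^\alpha f\|.
\]
\end{theorem}

\begin{theorem}\label{elli}
If $a_{ij}$, $c$, and $f$ are independent of $t$, then Theorem \ref{para}, with $t$, $a_0$, $q$, and $\omega_0$ omitted, holds for the problem
\[
-a_{ij}D_{ij}u-\frac\alpha ya_{dj}D_ju+\lambda cu=f\quad\text{in }\bR^d_+,\qquad u=0\quad\text{on }\{y=0\}.
\]
\end{theorem}

\begin{remark}
These statements contain the parabolic and elliptic main theorems of \cite{DP23}. The hypothesis there bounds the $\mu_0$-mean distance, on cylinders over half balls, from each ratio in \eqref{VMO} to a function of $y$. For $a_{dj}/a_{dd}$ that function has to be a constant. A box of size $\rho$ lies in such a cylinder of radius $\sqrt d\rho$ and of comparable measure, and $\osc_Qk\le2\fint_Q|k-g(y)|\,d\mu_0$ for every $g$. So that hypothesis implies \eqref{VMO} with $N\delta$ and $\rho_0/\sqrt d$ in place of $\delta$ and $\rho_0$. Condition \eqref{VMO} is weaker, since it allows $a_{dj}/a_{dd}$ to be merely measurable in $y$.
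\end{remark}

\begin{remark}
The boundary condition does not always follow from membership in $\sW$. Take $d=1$, $\alpha=0$, $\gamma_0=1$, $p=q=3/2$, $T=0$, and all weights and coefficients equal to $1$. Then $u=e^{t-\sqrt{1+\lambda}\,y}$ lies in $\sW$ and $\cL u=0$. In \cite{DP23} the zero trace is explicitly required for power weights, while the definition for general weights mentions only the equation. The example shows that uniqueness requires the boundary condition in \eqref{main-eqn} to be imposed in all cases, as we have done.
\end{remark}

\section{Preliminaries on weights and a change of unknown}\label{sec3}

From now on,
\[
b=2-\alpha>1,\qquad d\mu=y^{b-1}dz\quad(\text{or }y^{b-1}dx).
\]

\subsection{Normalizations}\label{normal}
Dividing by $a_{dd}$ and changing $\nu$, we may assume that $a_{dd}=1$. A parabolic dilation preserves the Muckenhoupt constants, so we may assume that $\rho_0=1$.

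We may also assume that $\gamma_0=1-\alpha$, that is, $\mu_0=\mu$. Indeed, let $\kappa=1-\alpha-\gamma_0\ge0$. If $E$ is a box or a half ball and $H=\sup_Ey$, then $\mu(E)$ is comparable to $H^\kappa\mu_0(E)$. Hence $\fint_E|g|\,d\mu\le N\fint_E|g|\,d\mu_0$, and \eqref{VMO} passes to $\mu$ with $N\delta$ in place of $\delta$. The weight $\tilde\omega_1=y^{-\kappa}\omega_1$ satisfies $\tilde\omega_1d\mu=\omega_1d\mu_0$, so it defines the same space $\bL$. Moreover,
\[
\Big(\int_B\tilde\omega_1^{-1/(p-1)}d\mu\Big)^{p-1}\le H^{\kappa p}\Big(\int_B\omega_1^{-1/(p-1)}d\mu_0\Big)^{p-1},
\]
which gives $[\tilde\omega_1]_{A_p(\mu)}\le NK$.

\subsection{Quoted results}
With suprema taken over the boxes containing $z$, and with $(g)_Q=\fint_Qg\,d\mu$, let
\[
\cM g(z)=\sup_Q\fint_Q|g|\,d\mu,\qquad g^\#(z)=\sup_Q\fint_Q|g-(g)_Q|\,d\mu .
\]
Let $\cM_x$ be the maximal operator over the half balls in $\bR^d_+$, with respect to $\mu$, acting at each fixed time.

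\begin{theorem}\label{FS}
Let $[\omega_0]_{A_q},[\omega_1]_{A_p(\mu)}\le K$. There are $r>1$ and $N$, depending only on $d,b,p,q,K$, such that for every $g\in\bL$,
\[
\|g\|\le N\|g^\#\|,\qquad \|\cM_xg\|+\|\cM g\|+\big\|(\cM|g|^r)^{1/r}\big\|\le N\|g\|.
\]
In particular, $g\in L_r(Q,\mu)$ for every box $Q$.
\end{theorem}

These are the weighted Fefferman--Stein and Hardy--Littlewood theorems; see \cite[Theorem 2.2 and Corollaries 2.6, 2.7]{DK18}. The exponent $r$ is chosen by the reverse H\"older inequality so that $\omega_0\in A_{q/r}$ and $\omega_1\in A_{p/r}(\mu)$.

\begin{theorem}[\cite{Dong12}; see \cite{KK07} for $s\ge2$]\label{uniform}
Let $s\in(1,\infty)$, and let $a_{ij}=a_{ij}(y)$, $y\in\bR$, be measurable and satisfy \eqref{ellipticity}. Then for $w\in W^{1,2}_s((-\infty,0)\times\bR^d)$,
\[
\|w\|_{W^{1,2}_s}\le N(d,\nu,s)\big(\|w_t-a_{ij}D_{ij}w\|_{L_s}+\|w\|_{L_s}\big).
\]
\end{theorem}

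We use this in local form. Let $E=Q'_R\times J$ and $E'=Q'_{R+1}\times J'$, where $J\Subset J'$ are bounded intervals, and let $a_0=a_0(y)$ satisfy \eqref{ellipticity}. Dividing by $a_0$ and multiplying $w$ by a cutoff function, we get
\begin{equation}\label{interior}
\|w\|_{W^{1,2}_s(E)}\le C\big(\|a_0w_t-a_{ij}D_{ij}w\|_{L_s(E')}+\||w|+|Dw|\|_{L_s(E')}\big),
\end{equation}
where $C=C(d,\nu,s,E,E')$.

\subsection{The change of unknown}
Put $u=y^{1-\alpha}v$. Direct differentiation gives
\begin{equation}\label{P}
y^\alpha\cL u=Pv+\lambda cyv,\qquad Pv:=y(a_0v_t-a_{ij}D_{ij}v)-b_jD_jv,
\end{equation}
where $b_j=a_{dj}+(1-\alpha)a_{jd}$. In $P$ we may replace $(a_{ij})$ by its symmetric part. We call coefficients $(a_0,a_{ij},b_j)$ \emph{admissible} if $(a_{ij})$ is symmetric, \eqref{ellipticity} holds, and
\[
a_{dd}=1,\qquad b_d=b,\qquad |b_j|\le\nu^{-1}.
\]
After decreasing $\nu$, the coefficients of $P$ are admissible, and their oscillations are at most $N\delta$. Define
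\[
U[v]=y|v_t|+y|D^2v|+|Dv|,\qquad V[v]=(yv_t,\ yDD_{x'}v,\ D_{x'}v).
\]
Let $X$ be the Banach space of functions $v\in W^{1,2}_{1,\mathrm{loc}}(\Omega_T)$ with finite norm
\[
\|v\|_{X,\lambda}=\|U[v]\|+\sqrt\lambda\|yDv\|+\sqrt\lambda\|v\|+\lambda\|yv\|.
\]

\begin{lemma}\label{spaces}
Every $u\in\sW$ has a limit $u(t,x',0+)$ for a.e.\ $(t,x')$. The map $v\mapsto u=y^{1-\alpha}v$ is a bijection from $X$ onto the set of $u\in\sW$ for which this limit vanishes a.e., and $[u]_\lambda\le N\|v\|_{X,\lambda}$. Moreover, for admissible coefficients and $v\in X$,
\begin{equation}\label{UV}
\|U[v]\|\le N\big(\|V[v]\|+\|Pv\|\big).
\end{equation}
\end{lemma}

\begin{proof}
Write $Bv=yv_{yy}+bv_y$. We have $y^{\alpha-1}u=v$ and
\[
y^\alpha Du=yDv+(1-\alpha)ve_d,\qquad D_d(y^\alpha D_du)=Bv,
\]
and these identities may be differentiated tangentially. Thus $[u]_\lambda\le N\|v\|_{X,\lambda}$. Also, $u\in\sW$ if and only if $v$, $yv$, $yDv$, $V[v]$, and $Bv$ belong to $\bL$.

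Let $u\in\sW$ and $h=y^bv_y$. Then
\[
|Dh|\le y^{b-1}G,\qquad G:=|Bv|+|yD_{x'}v_y|\in\bL .
\]
Hence $h$ and $Dh$ are integrable on boxes, and $h(t,x',0+)$ exists a.e. Since
\[
u(y)=y^{b-1}\Big(u(1)-\int_y^1s^{-b}h(s)\,ds\Big),
\]
the limit $u(0+)$ exists and equals $-h(0+)/(b-1)$. If $v\in X$, then $h/y=y^{b-1}v_y$ is integrable on boxes, which forces $h(0+)=0$.

Conversely, suppose that $h(0+)=0$ a.e. For a.e.\ $t$, the extension of $h(t,\cdot)$ by zero lies in $W^1_{1,\mathrm{loc}}(\bR^d)$, and it vanishes on a fixed fraction of each ball $B_{2y}(x)$. Let $\rho_k=2^{1-k}y$, so that $\mu(B_{\rho_k}^+(x))\le N\rho_k^dy^{b-1}$ for $k\ge0$. The potential estimate \cite[Lemma 7.16]{GT} gives, almost everywhere,
\[
|h(t,x)|\le N\int_{B_{2y}(x)}\frac{|Dh(t,\xi)|}{|x-\xi|^{d-1}}\,d\xi
\le N\sum_{k\ge0}\rho_k^{1-d}\int_{B^+_{\rho_k}(x)}G\,d\mu\le Ny^b\cM_xG(t,x).
\]
Thus $|v_y|\le N\cM_xG$. Since $yv_{yy}=Bv-bv_y$, Theorem \ref{FS} yields
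\[
\|v_y\|+\|yv_{yy}\|\le N\|G\|,
\]
and so $v\in X$. Finally, $G\le|Pv|+N|V[v]|$ by \eqref{P}, which proves \eqref{UV}.
\end{proof}

\section{Equations with simple coefficients}\label{sec4}

\subsection{A Liouville theorem}
For a positive affine function $m=m(y)$, set $d\mu^m=m^{b-1}dz$ and
\begin{gather*}
P^mw=m(a_0w_t-a_{ij}D_{ij}w)-m'b_jD_jw,\\
U^m[w]=m|w_t|+m|D^2w|+m'|Dw|,\qquad V^m[w]=(mw_t,\ mDD_{x'}w,\ m'D_{x'}w).
\end{gather*}
A blow-up leads to the half space or to the whole space:
\[
\text{(H)}\quad I=(0,\infty),\ m(y)=y;\qquad\qquad\text{(W)}\quad I=\bR,\ m\equiv1.
\]
In either case let $I_R=I\cap(-R,R)$ and $C_R=Q'_R\times I_R$. An \emph{interior box} is a set $Q'_R\times J$, where $J\Subset I$ is an interval.

Fix a nonnegative $\varphi\in C_0^\infty((0,1)\times(-1,1)^{d-1})$ with integral $1$. For $\eta\in(0,1)$, let
\[
w^\eta(t,x',y)=\int w(t-\eta^2\tau,x'-\eta\xi',y)\varphi(\tau,\xi')\,d\tau\,d\xi' .
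\]
This tangential mollification uses only earlier times. It commutes with $P^m$ when the coefficients depend only on $y$.

\begin{proposition}\label{liouville}
In case \textup{(H)} or \textup{(W)}, let the coefficients be admissible functions of $y\in I$, and let $w\in W^{1,2}_1(E)$ for every interior box $E$. Suppose that $P^mw$ depends only on $y$ and that
\begin{equation}\label{growth}
\sup_{R\ge1}\fint_{C_R}U^m[w]\,d\mu^m<\infty .
\end{equation}
Then $V^m[w]$ is constant.
\end{proposition}

\begin{proof}
Fix $\eta$. Let $\cF$ consist of $\partial_tw^\eta$, the functions $D_{ij}w^\eta$ with $i,j<d$, and all their tangential derivatives. Every $W\in\cF$ satisfies $P^mW=0$. Below, $R\ge2$, $M=d+1+b$, and $C$ may depend on $W$ but not on $R$.

\emph{Step 1: we have $|W|+|DW|\le CR^M$ in $C_R$.}
The function $W$ is a tangential convolution of $w_t$, or of an entry of $D^2_{x'}w$, with a smooth compactly supported kernel. Likewise, $W_y$ and $W_{yy}$ are such convolutions of $w_y$ and $w_{yy}$. So \eqref{growth} gives
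\begin{gather}
\fint_{C_R}m|W|\,d\mu^m\le C,\label{avg}\\
\sup_{Q'_R}\int_{I_R}\big(m|W|+m|W_{yy}|+m'|W_y|\big)m^{b-1}\,dy\le CR^M.\label{line}
\end{gather}
The embedding $W^2_1\subset C^1$ on unit intervals now bounds $|W|+|W_y|$ by $CR^M$, except in the strip $0<y<1$ in case (H).

In that strip, \eqref{line} shows that $(y^bW_y)_y$ and $y^{b-1}W_y$ are integrable in $y$. Hence $y^bW_y\to0$ as $y\to0$, and $|W_y|\le CR^My^{-b}$. Integrating the equation gives
\begin{equation}\label{volterra}
y^bW_y=\int_0^y\Big(sa_0W_t-s\sum_{(i,j)\ne(d,d)}a_{ij}D_{ij}W-\sum_{j<d}b_jD_jW\Big)s^{b-1}\,ds .
\end{equation}
Suppose that, for some $\kappa\in[0,b]$, all $W\in\cF$ satisfy $|W_y|\le CR^My^{-\kappa}$ in the strip. Integrating from $y=1$, we find that they all satisfy
\[
|W|+y|W_y|\le CR^My^{-\kappa'},\qquad \kappa'=(\kappa-1/2)_+<b.
\]
Since $\cF$ is closed under tangential differentiation, \eqref{volterra} gives $|W_y|\le CR^My^{-\kappa'}$. Starting from $\kappa=b$, we reach $\kappa=0$ in finitely many steps. This proves the claim, because $D_jW\in\cF$ for $j<d$.

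\emph{Step 2: $W$ is a polynomial in $(t,x')$.}
Put $\sigma=m^b$. For $j<d$, let $\beta_j(y)=y^{-b}\int_0^ys^{b-1}b_j(s)\,ds$ in case (H), and $\beta_j=0$ in case (W). Then $\beta_j$ is bounded and $(\sigma\beta_j)'=m^{b-1}m'b_j$. Multiplying $P^mW=0$ by $m^{b-1}$, we obtain
\begin{equation}\label{div}
\sigma a_0W_t=D_i(\sigma A_{ij}D_jW),
\end{equation}
where $A_{dd}=1$ and, for $i,j<d$,
\[
A_{ij}=a_{ij},\qquad A_{jd}=2a_{jd}-\beta_j,\qquad A_{dj}=\beta_j.
\]
The matrix $A$ is bounded, and its symmetric part is $(a_{ij})$.

Let
\[
\phi=\exp\Big(\frac{t}{R^2}-\sqrt{1+|x|^2/R^2}\Big),\qquad \|g\|_R^2=\int_{t<0,\ y\in I}g^2\sigma\phi\,dz,
\]
so that $\phi_t=R^{-2}\phi$ and $|D\phi|\le R^{-1}\phi$. By Step 1 we may test \eqref{div} with $W\phi$ and with $W_t\phi$. All the integrals converge, and in case (H) the flux $\sigma A_{dj}D_jW$ vanishes at $y=0$. In the first test we drop the nonnegative term at $t=0$. The results are
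\begin{align*}
\nu\|DW\|_R^2&\le NR^{-2}\|W\|_R^2+NR^{-1}\|DW\|_R\|W\|_R,\\
\nu\|W_t\|_R^2&\le N\|DW\|_R\big(\|DW_t\|_R+R^{-1}\|W_t\|_R\big).
\end{align*}
The first inequality gives $\|DW\|_R\le NR^{-1}\|W\|_R$. Using this for both $W$ and $W_t$ in the second, we get $\|W_t\|_R\le NR^{-2}\|W\|_R$. Therefore
\[
\|\partial_t^jD_{x'}^lW\|_R\le CR^{-2j-l}\|W\|_R .
\]
By Step 1, $\|W\|_R$ grows at most polynomially in $R$, while $\phi\to e^{-1}$ pointwise as $R\to\infty$. By Fatou's lemma, $\partial_t^jD^l_{x'}W=0$ whenever $2j+l$ is sufficiently large.

\emph{Step 3: $W=0$ in case \textup{(H)}, and $W$ is constant in case \textup{(W)}.}
Suppose that $W\ne0$. Let $Z$ be a nonzero tangential derivative of $W$ whose order $k=2j+l\ge0$ is maximal. Then $Z=Z(y)$, and $(\sigma Z')'=0$ by \eqref{div}. So $Z$ is affine in case (W). In case (H) it is constant, since $Z'$ is bounded near $0$.

On polynomials of bounded degree all norms are equivalent. After scaling, this gives $R^k|Z(y)|\le C\fint_{Q'_R}|W(\cdot,y)|\,dt\,dx'$ for every $y$. By \eqref{avg},
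\[
R^k\fint_{C_R}m|Z|\,d\mu^m\le C\qquad\text{for all }R\ge2 .
\]
This is impossible in case (H). In case (W) it forces $k=0$ and $Z=W$ to be constant.

\emph{Step 4: conclusion.}
Letting $\eta\to0$, we see that $w_t$ and $D_{x'}^2w$ are constant, and that they vanish in case (H). Hence
\[
w=\pi(t,x')+x'\cdot Y(y)+Y_0(y),
\]
where $\pi$ is a multiple of $t$ plus a quadratic form in $x'$, and $\pi=0$ in case (H). Then $P^mw$ equals $-x'\cdot(mY''+bm'Y')$ plus a function of $y$, so $\sigma Y'$ is constant. In case (W) this says that $D_dD_{x'}w=Y'$ is constant. In case (H), $y^{b-1}Y'$ is integrable near $0$ by \eqref{growth}, so $Y'=0$ and $D_{x'}w=Y$ is constant. In both cases $V^m[w]$ is constant.
\end{proof}

\subsection{Explicit solutions of the model equation}
Let $P_0v=y(v_t-\Delta v)-bv_y$.

\begin{lemma}\label{dense}
For every $\lambda>0$, the range of $P_0+\lambda y\colon X\to\bL$ is dense. The same is true in the elliptic setting.
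\end{lemma}

\begin{proof}
The function $\Gamma_s(x)=s^{-(d+b)/2}e^{-|x|^2/(4s)}$ satisfies $\partial_s\Gamma_s=\Delta\Gamma_s+by^{-1}D_d\Gamma_s$. For $s>0$, $\xi\in\partial\bR^d_+$, and $\chi\in C_0^\infty(\bR)$, put
\[
v(t,x)=\int_0^\infty e^{-\lambda\tau}\chi(t-\tau)\Gamma_{s+\tau}(x-\xi)\,d\tau .
\]
This is a Schwartz function. The measures $\omega_0dt$ and $\omega_1d\mu$ are doubling and so have polynomial growth. Hence $v\in X$. An integration by parts in $\tau$ gives
\[
P_0v+\lambda yv=\chi(t)\,y\,\Gamma_s(x-\xi).
\]
In the elliptic setting, take $\chi\equiv1$.

It remains to show that $y\mathcal A$ is dense in $L_p(\bR^d_+,\omega_1d\mu)$, where $\mathcal A$ is the span of the Gaussians $\Gamma_s(\cdot-\xi)$. The space $\mathcal A$ is an algebra, separates the points of $\overline{\bR^d_+}$, and has no common zero. Let $g\in C_0^\infty(\bR^d_+)$. By the Stone--Weierstrass theorem, there are $g_k\in\mathcal A$ converging uniformly to $e^{|x|^2}g/y$. The functions $ye^{-|x|^2}g_k$ belong to $y\mathcal A$ and converge to $g$ in $L_p(\bR^d_+,\omega_1d\mu)$.
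\end{proof}

\section{Equations with partially VMO coefficients}\label{sec5}

We begin with the sharp function estimate. Its statement involves neither $\lambda$ nor the weights $\omega_0,\omega_1$.

\begin{lemma}\label{sharp}
For $r>1$ and $\varepsilon>0$ there is $\delta=\delta(d,\nu,b,r,\varepsilon)\in(0,1)$ with the following property. Let the coefficients of $P$ be admissible and have oscillation at most $\delta$ on all boxes of size less than $1$. Suppose that $v,U[v]\in L_r(Q,\mu)$ for every box $Q$, and that $v$ vanishes for $t$ outside an interval of length $\delta$. Then
\[
V[v]^\#\le\varepsilon\big(\cM(U[v]^r)\big)^{1/r}+\delta^{-1}\cM(Pv)\qquad\text{in }\Omega_T .
\]
\end{lemma}

\begin{proof}
Suppose that the assertion fails for every $\delta=1/n$. Then there are $T_n$, $P_n$, $v_n$, a point, and a box of size $\rho_n$ containing it, such that the mean oscillation of $V[v_n]$ on the box exceeds the right-hand side at that point.

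\emph{Step 1: rescaling and freezing.}
The quantities $U$, $V$, and $Pv$ scale in the same way. After a tangential translation, a parabolic dilation, and multiplication of $v_n$ by a constant, the box is $Q_1(z_n)$ with $z_n=(0,0,h_n)$, and
\begin{equation}\label{osc1}
\fint_{Q_1(z_n)}\big|V[v_n]-(V[v_n])_{Q_1(z_n)}\big|\,d\mu=1.
\end{equation}
Every $Q_R(z_n)$ with $R\ge1$ contains the chosen point, so
\begin{equation}\label{bounds}
\fint_{Q_R(z_n)}U[v_n]^r\,d\mu\le\varepsilon^{-r},\qquad \fint_{Q_R(z_n)}|P_nv_n|\,d\mu\le\frac1n\qquad(R\ge1).
\end{equation}
Now $v_n$ vanishes outside a time interval of length $(n\rho_n^2)^{-1}$. By H\"older's inequality, $1\le N\varepsilon^{-1}(n\rho_n^2)^{-(1-1/r)}$, and hence $\rho_n\to0$.

The rescaled coefficients have oscillation at most $1/n$ on boxes of size less than $1/\rho_n$. Choose $R_n\to\infty$ with $R_n<1/\rho_n$ and $R_n^{d+1+b}/n\to0$. Let $\bar P_n$ be obtained by averaging the coefficients of $P_n$ over $Q'_{R_n}$. Its coefficients $\bar a_{0,n},\bar a_{ij,n},\bar b_{j,n}$ are admissible and depend only on $y$. For fixed $R\ge1$ and large $n$, their mean distance on $Q_R(z_n)$ from the coefficients of $P_n$ is at most $NR_n^{d+1+b}/n$. Since all the coefficients are bounded, \eqref{bounds} and H\"older's inequality give
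\begin{equation}\label{frozen}
\fint_{Q_R(z_n)}|\bar P_nv_n|\,d\mu\to0 .
\end{equation}

We pass to subsequences without further mention. There are two cases.
\begin{itemize}
\item[(H)] If $h_n$ is bounded, put $m_n=y$ and $w_n=v_n$.
\item[(W)] If $h_n\to\infty$, put $m_n=1+y/h_n$ and $w_n(t,x',y)=h_nv_n(t,x',y+h_n)$, and shift the coefficients in the same way.
\end{itemize}
In both cases $m_n\to m$ and $m_n'\to m'$ locally uniformly, with $m$ as in Section \ref{sec4}. The functions $U[v_n]$, $V[v_n]$, and $\bar P_nv_n$ become
\[
U_n=U^{m_n}[w_n],\qquad V_n=V^{m_n}[w_n],\qquad G_n=\bar P_n^{m_n}w_n,
\]
and $\mu$ becomes a multiple of $\mu^{m_n}$. By \eqref{bounds}, there is a constant $C_0$ such that
\begin{equation}\label{Un}
\limsup_{n\to\infty}\fint_{C_R}U_n^r\,d\mu^{m_n}\le C_0\qquad\text{for every }R\ge1 .
\end{equation}
Fix $s\in(1,r)$. By \eqref{frozen} and $|G_n|\le NU_n$, we have $G_n\to0$ in $L_s$ on interior boxes.

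\emph{Step 2: the weak limit.}
Fix an interior box $E_0$. Write $w_n=\tilde w_n+\ell_n$, where $\ell_n$ is affine in $x$ and both $\tilde w_n$ and $D\tilde w_n$ have mean zero on $E_0$. The constant vector $\xi_n=m_n'D\ell_n$ is the mean of $m_n'Dw_n$ over $E_0$, so it is bounded by \eqref{Un}. Also,
\begin{equation}\label{eqn-n}
\bar P_n^{m_n}\tilde w_n=G_n+\bar b_n(y)\cdot\xi_n .
\end{equation}
By \eqref{Un} and the Poincar\'e inequality, $\tilde w_n$ is bounded in $W^{1,2}_r(E)$ for every interior box $E$. We may therefore assume that, for every such $E$,
\[
\tilde w_n\rightharpoonup w\ \text{ in }W^{1,2}_r(E),\qquad \tilde w_n\to w\ \text{ and }\ D\tilde w_n\to Dw\ \text{ in }L_r(E).
\]
We may also assume that $\xi_n\to\xi$, and that the coefficients of $\bar P_n$ converge weakly-$*$ on bounded intervals. Their limits are admissible and define an operator $\bar P$.

Because the coefficients depend only on $y$, we have
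\[
m_n\bar a_{0,n}\partial_t\tilde w_n=\partial_t(m_n\bar a_{0,n}\tilde w_n),\qquad
m_n\bar a_{ij,n}D_{ij}\tilde w_n=D_i(m_n\bar a_{ij,n}D_j\tilde w_n)\quad(i<d).
\]
The remaining second-order coefficient is $\bar a_{dd,n}=1$. So each variable coefficient in \eqref{eqn-n} multiplies a strongly convergent factor, and we can pass to the limit in the sense of distributions:
\[
\bar P^mw=\bar b(y)\cdot\xi.
\]
By \eqref{Un}, the identity $m_n'D\tilde w_n=m_n'Dw_n-\xi_n$, and weak lower semicontinuity, $w$ satisfies \eqref{growth}. By Proposition \ref{liouville}, $V^m[w]$ is constant.

\emph{Step 3: strong convergence.}
The last term of \eqref{eqn-n} depends only on $y$, so
\[
\bar P_n^{m_n}(\tilde w_n-\tilde w_n^\eta)=G_n-G_n^\eta,
\]
which tends to zero in $L_s$ on interior boxes. Take interior boxes $E,E'$ as in \eqref{interior}. On $E'$ the functions $m_n$ are bounded away from zero, and therefore
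\begin{equation}\label{tail}
\limsup_{n\to\infty}\|\tilde w_n-\tilde w_n^\eta\|_{W^{1,2}_s(E)}\le C\big\||w-w^\eta|+|Dw-Dw^\eta|\big\|_{L_s(E')},
\end{equation}
with $C$ independent of $\eta$. The right-hand side tends to zero as $\eta\to0$.

For fixed $\eta$, a tangential derivative can be moved onto the mollifier. Hence $\partial_t\tilde w_n^\eta\to\partial_tw^\eta$ and $DD_{x'}\tilde w_n^\eta\to DD_{x'}w^\eta$ in $L_s(E)$. Combining this with \eqref{tail} and letting $\eta\to0$, we conclude that $\partial_t\tilde w_n\to w_t$ and $DD_{x'}\tilde w_n\to DD_{x'}w$ in $L_s(E)$. Thus $V_n$ converges in $L_s$, on every interior box, to the constant vector
\[
V_\infty=V^m[w]+(0,0,\xi_1,\dots,\xi_{d-1}).
\]

In case (H), H\"older's inequality and \eqref{Un} show that the integral of $|V_n|$ over $C_R\cap\{y<\tau\}$, with respect to $\mu$, is at most $C\tau^{b(1-1/r)}$ for large $n$. So in both cases
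\[
\int_{C_R}|V_n-V_\infty|\,d\mu^{m_n}\to0\qquad\text{for every }R .
\]
In case (W) the box $Q_1(z_n)$ has become $C_1$. In case (H) it lies in a fixed $C_R$, and its measure is bounded below. In either case we have contradicted \eqref{osc1}.
\end{proof}

\begin{proposition}\label{apriori}
There are positive constants $\delta$, $\lambda_0$, and $N$, depending only on $d,\nu,b,p,q,K$, with the following property. Let $[\omega_0]_{A_q},[\omega_1]_{A_p(\mu)}\le K$, let the coefficients of $P$ be admissible, and let $\nu\le c\le\nu^{-1}$. Suppose that these coefficients and $c$ have oscillation at most $\delta$ on all boxes of size less than $1$. Then
\begin{equation}\label{final}
\|v\|_{X,\lambda}\le N\|Pv+\lambda cyv\|\qquad\text{for all }v\in X\text{ and }\lambda\ge\lambda_0 .
\end{equation}
\end{proposition}

\begin{proof}
Take $r$ from Theorem \ref{FS}. Suppose first that $v\in X$ vanishes outside a time interval of length $\delta$, where $\delta=\delta(\varepsilon)$ is given by Lemma \ref{sharp}. By \eqref{UV}, Theorem \ref{FS}, and that lemma,
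\[
\|U[v]\|\le N\|V[v]^\#\|+N\|Pv\|\le N\varepsilon\|U[v]\|+N\delta^{-1}\|Pv\| .
\]
Fix $\varepsilon$ so that $N\varepsilon\le1/2$. This fixes $\delta$ and gives $\|U[v]\|\le N\|Pv\|$.

For general $v\in X$, take $\chi\in C_0^\infty((0,\delta))$ with $\int|\chi|^q\,dt=1$. Apply the last inequality to $\chi(t-\tau)v$, using $P(\chi v)=\chi Pv+a_0y\chi'v$. Raising to the power $q$ and integrating in $\tau\in\bR$, we obtain
\begin{equation}\label{nolambda}
\|U[v]\|\le N\|Pv\|+N\|yv\| .
\end{equation}

Now introduce an additional tangential variable $\theta\in\bR$ and the operator $\tilde P=P-ycD_\theta^2$. Its coefficients are admissible in dimension $d+1$ and have the same oscillation bound. As a function on $\bR^{d+1}_+$, the weight $\omega_1$ has $A_p(\mu)$ constant at most $NK$. After decreasing $\delta$, we may therefore use \eqref{nolambda} in dimension $d+1$. We apply it to the real and imaginary parts of
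\[
\tilde v=v(t,x)\zeta(\theta)e^{i\sqrt\lambda\theta},
\]
where $\zeta\in C_0^\infty(\bR)$ equals $1$ on $(0,1)$. We have
\[
\tilde P\tilde v=e^{i\sqrt\lambda\theta}\big(\zeta\,(Pv+\lambda cyv)-cyv\,(\zeta''+2i\sqrt\lambda\zeta')\big).
\]
For $0<\theta<1$, we also have
\[
U[v]+\sqrt\lambda|yDv|+\sqrt\lambda|v|+\lambda|yv|\le NU[\tilde v].
\]
Consequently,
\[
\|v\|_{X,\lambda}\le N\|Pv+\lambda cyv\|+N(1+\sqrt\lambda)\|yv\| .
\]
For large $\lambda$, the last term is absorbed by $\lambda\|yv\|$ on the left.
\end{proof}

\begin{proof}[Proof of Theorem \ref{para}]
Make the normalizations of Section \ref{normal}. By \eqref{P} and Lemma \ref{spaces}, it suffices to prove that $P+\lambda cy\colon X\to\bL$ is bijective and satisfies \eqref{final}. Proposition \ref{apriori} gives \eqref{final}, with the same constants, for all the bounded operators
\[
(1-\tau)(P_0+\lambda y)+\tau(P+\lambda cy),\qquad \tau\in[0,1].
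\]
In particular, they are injective and have closed range. For $\tau=0$ the range is also dense, by Lemma \ref{dense}, so that operator is onto. By the method of continuity, the operator with $\tau=1$ is onto as well.
\end{proof}

\begin{proof}[Proof of Theorem \ref{elli}]
The normalizations, \eqref{P}, and Lemma \ref{spaces} carry over with $t$ omitted. Given $v=v(x)$ in the elliptic space $X$, apply \eqref{final} to $\chi(t/n)v(x)$, where $0\ne\chi\in C_0^\infty(\bR)$, with $T=\infty$, $q=p$, $\omega_0=1$, and $a_0=1$. Dividing by $n^{1/p}$ and letting $n\to\infty$ gives the elliptic form of \eqref{final}. Existence follows from Lemma \ref{dense} and the method of continuity, as above.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm0}]
Take $q=p$, $\gamma_0=1-\alpha$, $\omega_0=1$, and $\omega_1=y^\beta$ with $\beta=\gamma-\alpha p-\gamma_0$. The condition $\alpha p-1<\gamma<2p-1$ is equivalent to $-b<\beta<b(p-1)$, which means that $\omega_1\in A_p(\mu)$. Constant coefficients satisfy \eqref{VMO} for every $\rho_0$. Hence Theorems \ref{para} and \ref{elli} apply for every $\lambda>0$.
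\end{proof}

\end{document}
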